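\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of a popular polynomial Szemer\'edi theorem]{A short proof of quantitative bounds in a popular polynomial Szemer\'edi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

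\begin{document}

\begin{abstract}
Let $P_1,\dots,P_m$ be integer polynomials of distinct degrees that vanish at zero. Shao and Wang proved that a subset of $\{1,\dots,N\}$ with no nontrivial progression $x,x+P_1(y),\dots,x+P_m(y)$ has density $O((\log N)^{-c})$, and that these progressions have popular differences, with effective bounds. We give a short proof of both results, in which the deepest quoted fact is Weyl's inequality. A quadratic change of variables makes PET induction produce a global Gowers norm directly, so no concatenation theorem is needed. An almost periodicity estimate then takes the place of the inverse theorem and the regularity lemmas.
\end{abstract}

\maketitle

\section{Introduction}

Bergelson and Leibman \cite{BL} showed that if $P_1,\dots,P_m\in\Z[y]$ vanish at zero, then any set of integers of positive upper density contains a progression
\begin{equation}\label{eq:prog}
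x,\ x+P_1(y),\ \dots,\ x+P_m(y)\qquad(y\neq0).
\end{equation}
For linear polynomials this is Szemer\'edi's theorem, for which Gowers \cite{Go} obtained good bounds by means of his uniformity norms. The ergodic argument of \cite{BL} gives no bounds. In nonlinear cases, the results on subsets of $[N]=\{1,\dots,N\}$ avoiding \eqref{eq:prog} that are closest to ours are the following.

\begin{itemize}
\item Prendiville \cite{Pre} bounded the density by $O((\log\log N)^{-c})$ for monomials of a common degree.
\item Peluse and Prendiville \cite{PP1,PP2} treated $x,x+y,x+y^2$, eventually reaching $O((\log N)^{-c})$. They adapted Peluse's degree lowering method \cite{Pe1} from finite fields.
\item Peluse \cite{Pe2} proved the bound $O((\log\log N)^{-c})$ whenever the degrees are distinct.
\item Shao and Wang \cite{SW} removed one logarithm from Peluse's bound. Their inverse theorem has since been applied to shifted prime differences \cite{KMTT}.
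\end{itemize}

Our first aim is a short and complete proof of the last of these bounds, \cite[Theorem 1.1]{SW}. Throughout, constants may depend on $P_1,\dots,P_m$.

\begin{theorem}[Density bound]\label{thm:density}
Suppose that $P_1,\dots,P_m\in\Z[y]$ have distinct degrees and vanish at zero. There is $c>0$ such that every $A\subset[N]$ with no progression \eqref{eq:prog} satisfies $|A|\ll N(\log N)^{-c}$.
\end{theorem}

Following Bergelson, Host and Kra \cite{BHK}, one can also ask for a \emph{popular difference}: a single $y$ for which $A$ contains nearly as many progressions as a random set of its size.

\begin{itemize}
\item Such differences exist for arithmetic progressions of length three \cite{Gr} and four \cite{GT1}, but not in general for longer ones \cite[Appendix]{BHK}.
\item Effective results were obtained for $x,x+y^2$ in \cite{LM}, for $x,x+y,x+y^2$ in \cite{PPS}, and for all families of distinct degrees in \cite{SW}. A multidimensional version for monomials is in \cite{GMZ}.
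\end{itemize}

Our argument also proves \cite[Theorem 1.2]{SW}, with $O(\eps^{-2})$ in place of the quantity $\eps^{-O(1)}$ stated there.

\begin{theorem}[Popular difference]\label{thm:popular}
Let $P_1,\dots,P_m$ be as in Theorem \ref{thm:density}, let $0<\eps<1/2$, and let $N\geq\exp(\exp(C\eps^{-2}))$ for a suitable constant $C$. For every $A\subset[N]$ with $|A|\geq\alpha N$, some integer $y\geq1$ satisfies
\[
\#\{x: x,x+P_1(y),\dots,x+P_m(y)\in A\}\geq(\alpha^{m+1}-\eps)N.
\]
\end{theorem}

A zero polynomial may be discarded in both theorems. We therefore put $P_0=0$ and assume that the degrees $d_i=\deg P_i$ satisfy $1\leq d_1<\dots<d_m=d$. For finite arithmetic progressions $X,Y\subset\Z$, consider the counting operator
\begin{equation}\label{eq:Lambda}
\Lambda_{X,Y}(f_0,\dots,f_m)=\E_{x\in X}\E_{y\in Y}\prod_{i=0}^m f_i(x+P_i(y)).
\end{equation}
For positive integers $q$ and $M$, call $(X,Y)$ \emph{$(q,M,\delta)$-admissible} if both progressions have step $q$ and
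\[
q|X|\geq M^d,\qquad Y\subset[M],\qquad q|Y|\geq\delta M.
\]
Write $T^tf(x)=f(x+t)$. Both theorems follow quickly from the next statement.

\begin{theorem}[Almost periodicity]\label{thm:ap}
There is an integer $b\geq2$, depending only on $P_1,\dots,P_m$, with the following property. Let $0<\delta\leq1/2$, and let $(X,Y)$ be $(q,M,\delta)$-admissible with
\[
M\geq Q:=\bigl(q\cdot\lceil\delta^{-b}\rceil!\bigr)^b.
\]
If $1\leq i\leq m$, $Q\mid t$ and $|t|\leq\delta^bM^{d_i}$, then all $1$-bounded $f_0,\dots,f_m:\Z\to\C$ satisfy
\[
\Lambda_{X,Y}(f_0,\dots,T^tf_i,\dots,f_m)=\Lambda_{X,Y}(f_0,\dots,f_m)+O(\delta).
\]
\end{theorem}

Let us say where the proof is simpler than earlier ones, and what it owes to them. The argument of \cite{SW} starts from the machinery of \cite{Pe2}: Bergelson's PET induction \cite{Be}, followed by concatenation and degree lowering. PET induction, as usually run, leads to an average of box norms along sparse progressions, and concatenation turns this average into one Gowers norm. That step originates with Tao and Ziegler \cite{TZ}, and its quantitative form is the main difficulty in \cite{Pe2}. The later inverse theorems in \cite{KMPWW,BGS} use the concatenation theorem of Kravitz, Kuca and Leng \cite{KKL}. We make three changes.

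\begin{enumerate}
\item \emph{Concatenation is removed.} Before differencing, we substitute a quadratic polynomial in several variables for $y$. The linear forms that survive are then small multiples of one base-$L$ expansion $t_0+t_1L+\dots+t_{d-1}L^{d-1}$, which is exactly uniform on an interval. We have not seen this device elsewhere.
\item \emph{Degree lowering is applied to the difference between a dual function and its translate.} This gives Theorem \ref{thm:ap} for $f_m$ at once, and the other functions follow by shortening the range of $y$. The Hahn--Banach decomposition and the gluing of Lipschitz functions in \cite{SW} are not needed. Degree lowering itself, and its induction through twisted averages, come from \cite{Pe1,PP1,Pe2}; as in \cite{BGS}, the modulus grows at each step. The form of Theorem \ref{thm:ap} is in the spirit of Croot and Sisask \cite{CS}.
\item \emph{One sequence of partitions, fixed in advance, serves for all the functions.} Each theorem then takes one application of the pigeonhole principle, with no rescaling of polynomials. The underlying ideas are the density increment of Heath-Brown and Szemer\'edi \cite{HB,Sz}, as used in \cite{PP2,SW}, and the energy increment of \cite{Gr}. Taking a modulus divisible by all small integers follows \cite{SW}.
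\end{enumerate}

We do not reprove the auxiliary inverse theorem of \cite{SW}, whose modulus is polynomial in $1/\delta$. The larger modulus in Theorem \ref{thm:ap} suffices for both applications.

Section \ref{sec:ap} contains the proof of Theorem \ref{thm:ap}. Section \ref{sec:factors} sets up the partitions and a counting lemma. Theorems \ref{thm:density} and \ref{thm:popular} are deduced in Sections \ref{sec:density} and \ref{sec:popular}.

\section{Almost periodicity}\label{sec:ap}

In this section $0<\delta\leq1/2$, the pair $(X,Y)$ is $(q,M,\delta)$-admissible, and the letters $f,g$, with or without subscripts, denote $1$-bounded functions. We write $A\lesssim B$ or $B\gtrsim A$ for $A\leq\delta^{-O(1)}B$. Every statement involving $M$ assumes that $M\geq(q/\delta)^C$ for a sufficiently large constant $C$. Thus we may apply earlier statements with $q^{O(1)}$ and $\delta^{O(1)}$ in place of $q$ and $\delta$. No implied constant depends on $q$.

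We use the following classical estimate, in which $e(x)=e^{2\pi ix}$ and $\|\cdot\|$ is the distance to the nearest integer; see \cite[Lemma 4.4]{GT2}.

\begin{lemma}[Weyl's inequality]\label{lem:weyl}
Let $R\in\R[y]$ have degree at most $D$, where $D\geq1$, and let $\alpha$ be its coefficient of $y^D$. If $|\E_{y\in[H]}e(R(y))|\geq\delta$, then $\|\ell\alpha\|\leq\delta^{-O_D(1)}H^{-D}$ for some positive integer $\ell\leq\delta^{-O_D(1)}$.
\end{lemma}

Let $G$ be a finite set, let $\Psi:G^k\to\C$, and let $\beta_j:G^k\to\C$ be $1$-bounded and independent of $h_j$. Applying Cauchy--Schwarz once in each variable gives the box inequality
\begin{equation}\label{eq:box}
\Bigl|\E_{h\in G^k}\Psi(h)\prod_{j=1}^k\beta_j(h)\Bigr|^{2^k}
\leq\E_{h^0,h^1\in G^k}\prod_{\omega\in\{0,1\}^k}\CC^{|\omega|}\Psi(h^\omega),
\end{equation}
where $\CC$ is complex conjugation and $h^\omega=(h_1^{\omega_1},\dots,h_k^{\omega_k})$. By H\"older's inequality, \eqref{eq:box} remains true when both averages include further parameters.

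Most of the work takes place in $\Z_N=\Z/N\Z$. In this section only, $N$ is any integer with
\[
C_0M^d\leq N\leq2C_0M^d,
\]
where $C_0$ is ten times the sum of the absolute values of all coefficients of the $P_i$. We can choose $N$ divisible by any prescribed bounded power of $q$. If $Q\mid N$, a \emph{class modulo $Q$} is a coset $W$ of $G=Q\Z_N$. Put $\Delta_uf(x)=f(x+u)\overline{f(x)}$ and $\Delta_h=\Delta_{h_1}\cdots\Delta_{h_k}$. The Gowers norms
\[
\|f\|_{U^k(W)}=\bigl(\E_{x\in W}\E_{h\in G^k}\Delta_hf(x)\bigr)^{1/2^k}
\]
are nondecreasing in $k$, and Parseval's identity gives
\begin{equation}\label{eq:U2}
\|f\|_{U^2(W)}^2\leq\max_{\theta\in N^{-1}\Z}\bigl|\E_{x\in W}f(x)e(\theta x)\bigr|.
\end{equation}

\subsection{Control by a Gowers norm}

The following identity replaces concatenation.

\begin{lemma}[Digit identity]\label{lem:digit}
For a positive integer $L$, define the quadratic form
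\[
\varphi(u,v,t)=\sum_{i=1}^{d-1}v_i(Lu_{i-1}+u_i)+\sum_{i=0}^{d-1}t_iu_i.
\]
The coefficient of $t_i\,u_0\cdots u_{d-1}\,v_1\cdots v_{d-1}$ in $\varphi^d$ is $d!\,L^i$.
\end{lemma}

\begin{proof}
The coefficient of $t_iv_1\cdots v_{d-1}$ is $d!\,u_i\prod_{j=1}^{d-1}(Lu_{j-1}+u_j)$. To obtain $u_0\cdots u_{d-1}$, we must choose $Lu_{j-1}$ when $j\leq i$ and $u_j$ when $j>i$.
\end{proof}

For example, $\partial_{u_0}\partial_{u_1}\partial_{v_1}\varphi^2=2(t_0+Lt_1)+4Lv_1$ when $d=2$. If $u$ and $v$ are small and $0\leq t_0,t_1<L$, then $\varphi$ has size about $L$, while $t_0+Lt_1$ fills an interval of length $L^2$. Accordingly, we shall difference only in $u$ and $v$.

\begin{proposition}[Gowers norm control]\label{prop:gowers}
There is an integer $s\geq2$, depending only on $m$ and $d$, with the following property. If $q^d\mid N$, $V\subset\Z_N$ is a class modulo $q$, and $f,f_0,\dots,f_{m-1}:\Z_N\to\C$ satisfy
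\begin{equation}\label{eq:hyp}
\E_{y\in Y}\Bigl|\E_{x\in V}f(x)\prod_{i=0}^{m-1}f_i(x+P_i(y)-P_m(y))\Bigr|\geq\delta,
\end{equation}
then $\|f\|_{U^s(W)}\gtrsim1$ for some class $W$ modulo $q^d$.
\end{proposition}

\begin{proof}
\emph{Step 1: the substitution.} Let $K\lesssim1$ be a positive integer, to be fixed in Step 3. Write $Y=a+q[H]$ and take $L=\lfloor H/(3dK^2)\rfloor$ in Lemma \ref{lem:digit}, so that $M/q\lesssim L\leq M/q$. The variable $z=(u,v,t)$ will always be averaged over
\[
\Omega=[K]^{2d-1}\times\{0,\dots,L-1\}^d,
\]
on which $0\leq\varphi\leq H$. List the $2d-1$ variables $u_i,v_i$ as $z_2,\dots,z_{2d}$, and let $\be_k$ be the unit vector in the direction of $z_k$. With $c$ the leading coefficient of $P_m$, define
\[
\Phi_{2d}=cq^d\varphi^d,\qquad \Phi_{k-1}=\partial\Phi_k/\partial z_k\quad(2\leq k\leq2d).
\]
By Lemma \ref{lem:digit}, the coefficient of $t_i$ in $\Phi_1$ is $d!\,cq^dL^i$. In particular, each $\Phi_k$ is a nonzero form of degree $k$.

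The \emph{top form} of a polynomial is its homogeneous part of highest degree. Call a list $\bp=(p_0,\dots,p_r)$ of integer polynomials in $z$, with $r\geq1$, \emph{good} if every $p_j$ is constant modulo $q$ and, for every $j\geq1$, the top form of $p_0-p_j$ is $\lambda_j\Phi_{k_j}$ for some $1\leq k_j\leq2d$ and some positive integer $\lambda_j$. Set
\[
S(\bp)=\max_{g_1,\dots,g_r}\E_{z\in\Omega}\Bigl|\E_{x\in V}f(x)\prod_{j=1}^rg_j(x+p_j(z)-p_0(z))\Bigr|.
\]
Let $Y^*=Y\cup(Y-qH)$. Then $|Y^*|=2|Y|$ and $Y\subset Y^*+q\varphi(z)$ for every $z\in\Omega$. Extend the average in \eqref{eq:hyp} to this larger set and average over $z$. We find $y_0\in Y^*$ such that the list
\[
p_j(z)=P_{m-j}(y_0+q\varphi(z))\qquad(0\leq j\leq m)
\]
has $S(\bp)\geq\delta/2$. This list is good, since each $p_0-p_j$ with $j\geq1$ has top form $\Phi_{2d}$.

\smallskip
\emph{Step 2: differencing.} Let $\bp$ be good and put $k=\max_jk_j$. Call $p_j$ a \emph{pivot} if $k_j=k$. Suppose that $k\geq2$ and that a pivot has been chosen. Subtracting it from every member, we may assume that it is zero. Then all members have degree at most $k$, and $p_0$ has top form $\lambda\Phi_k$, where $\lambda$ is one of the $\lambda_j$.

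For $h\in[K]$, let $\bp^h$ be the list of all $p_j(z+h\be_k)$ and $p_j(z)$ with $p_j$ nonconstant, beginning with $p_0(z+h\be_k)$. This list is good. Indeed, for $j\geq1$,
\begin{align*}
p_0(z+h\be_k)-p_j(z+h\be_k)&\quad\text{has top form }\lambda_j\Phi_{k_j},\\
p_0(z+h\be_k)-p_0(z)&\quad\text{has top form }h\lambda\Phi_{k-1},
\end{align*}
and the top form of $p_0(z+h\be_k)-p_j(z)$ is the one of these with larger degree, or their sum if the degrees agree. There is no cancellation, as the multipliers are positive. The largest multiplier grows by a factor of at most $2K$.

In $S(\bp)$, replace $x$ by $x+p_0(z)$. The new $x$ ranges over a class modulo $q$ that does not depend on $z$. Replace the absolute value by a unimodular weight depending on $z$, and apply Cauchy--Schwarz to duplicate $z_k$. This removes the factors with $p_j$ constant. The two copies of $z_k$ agree with probability $1/K$, and otherwise the larger exceeds the smaller by some $h\in[K]$. Hence
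\begin{equation}\label{eq:vdc}
S(\bp)^2\leq K^{-1}+2\,\E_{h\in[K]}S(\bp^h).
\end{equation}
We pass to the list $\bp^h$ for which $S(\bp^h)$ is largest.

\smallskip
\emph{Step 3: termination.} This is the usual PET argument. The \emph{type} of a list with pivot $p_*$ is $(\tau_{2d},\dots,\tau_1)$, where $\tau_l$ counts the distinct top forms of degree $l$ among the $p_j-p_*$. Order types lexicographically. We claim that $\bp^h$ has a pivot giving a smaller type than that of $\bp$.

With the normalization of Step 2, the members of $\bp^h$ have the same set of top forms as the nonconstant members of $\bp$. If there is only one such form, all differences in $\bp^h$ have degree less than $k$, and any pivot will do. Otherwise, among the members whose top form differs from that of $p_0$, choose one of least degree $l$. It is a pivot, and no member has degree below $l$. Subtracting it lowers $\tau_l$ by one and preserves $\tau_{l'}$ for $l'>l$. This proves the claim.

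Types are well ordered, each step at most doubles the length of the list, and lists of a given length have finitely many types. By induction on the type, the number of steps needed to reach $k=1$ is bounded in terms of the initial type and length. It is therefore at most some $\rho=\rho(m,d)$, whatever $K$ and $L$ are. Take $K=\lceil(8/\delta)^{2^\rho}\rceil$. Then \eqref{eq:vdc} shows inductively that $S\geq4(\delta/8)^{2^j}$ after $j$ steps. We end with a good list in which $r=O(1)$, every $k_j=1$, every $\lambda_j\lesssim1$, and $S(\bp)\gtrsim1$.

\smallskip
\emph{Step 4: the linear case.} Fix $u$ and $v$ by the pigeonhole principle. Up to an additive constant, $p_0-p_j$ now equals $a_jn$, where
\[
a_j=d!\,c\lambda_j,\qquad n=q^d(t_0+t_1L+\dots+t_{d-1}L^{d-1}).
\]
As $t$ varies, $n$ takes $L^d$ distinct values in $G=q^d\Z_N$, and $|G|\lesssim L^d$. By positivity we may extend the average to all $n\in G$. Absorbing the constants into the $g_j$ and restricting $x$ to a suitable coset $W$ of $G$, we obtain
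\[
\E_{n\in G}\E_{x\in W}\,\sigma(n)f(x)\prod_{j=1}^rg_j(x-a_jn)\gtrsim1
\]
with $|\sigma|=1$. Replace $n$ by $n+h_1+\dots+h_r$ and $x$ by $x+h_0+a_1h_1+\dots+a_rh_r$, and average over $h_0,\dots,h_r\in G$. The weight $\sigma$ is independent of $h_0$, and the factor $g_j$ is independent of $h_j$. So \eqref{eq:box} gives
\[
\E_{h_1,\dots,h_r\in G}\bigl|\E_{x\in W}\Delta_{a_1h_1}\cdots\Delta_{a_rh_r}f(x)\bigr|^2\gtrsim1.
\]
Multiplication by $a_j$ is at most $|a_j|$-to-one on the cyclic group $G$. The left side is thus at most $|a_1\cdots a_r|\,\|f\|_{U^{r+1}(W)}^{2^{r+1}}$. The proposition follows with $s=2^\rho(m+1)$.
\end{proof}

\subsection{Inductive step}

For $R\in\R[y]$, let $\Lambda^R_{X,Y}$ be the average \eqref{eq:Lambda} with the extra weight $e(R(y))$. We prove the next result by induction on $m$, allowing $m=0$ with $d=0$. Constants may also depend on $D$, but not on $R$.

\begin{proposition}[Major arcs]\label{prop:major}
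Let $D>d$. There is a positive integer $\kappa=O(1)$ with the following property. Suppose that $R$ has degree at most $D$, that $\alpha$ is its coefficient of $y^D$, and that $|\Lambda^R_{X,Y}(f_0,\dots,f_m)|\geq\delta$. Then
\[
\Bigl|\alpha-\frac{a}{\ell q^\kappa}\Bigr|\lesssim M^{-D}\qquad\text{for some integers $a$ and $1\leq\ell\lesssim1$.}
\]
\end{proposition}

For $m=0$ we have $|\E_{y\in Y}e(R(y))|\geq\delta$. Lemma \ref{lem:weyl} gives $\|\ell q^D\alpha\|\lesssim(q/M)^D$, so $\kappa=D$ works. From now on let $m\geq1$ and assume the proposition for $P_1,\dots,P_{m-1}$ and all $D$. We reserve $\kappa$ for the exponent it supplies when $D=d_m$.

\begin{definition}[Dual function]
A \emph{dual function with phase $R$} is a function on $\Z_N$ of the form
\[
F(x)=\E_{y\in Y}e(R(y))F_y(x),\qquad F_y(x)=\prod_{i=0}^{m-1}f_i(x+P_i(y)-P_m(y)),
\]
where $f_0,\dots,f_{m-1}:\Z_N\to\C$ are $1$-bounded.
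\end{definition}

\begin{lemma}[Passing to a cyclic group]\label{lem:cyclic}
Let $q\mid N$ and $f_0,\dots,f_m:\Z\to\C$. There are a class $V$ modulo $q$, dual functions $F_\nu$ with phase $R$, $1$-bounded functions $g_\nu$ on $\Z_N$, and weights $c_\nu\geq0$ with sum $O(1)$, such that
\[
\Lambda^R_{X,Y}(f_0,\dots,f_{m-1},T^tf_m)=\sum_\nu c_\nu\,\E_{x\in V}F_\nu(x)g_\nu(x+t)\qquad\text{for all }|t|\leq M^d.
\]
\end{lemma}

\begin{proof}
Cut $X$ into $O(q|X|/M^d)$ progressions $X_\nu$ of diameter at most $M^d$. The points $x+P_i(y)+t$ with $x\in X_\nu$, $y\in Y$, $0\leq i\leq m$ and $|t|\leq M^d$ lie in an interval of $N$ integers. Restrict $f_01_{X_\nu},f_1,\dots,f_m$ to this interval and identify it with $\Z_N$. The sum over $x\in X_\nu$ is unchanged if we compute it in $\Z_N$ and extend it to the whole class of $X$ modulo $q$. Replacing $x$ by $x-P_m(y)$ gives the stated form, with $c_\nu=N/(q|X|)$.
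\end{proof}

\begin{lemma}[Frequencies of dual functions]\label{lem:freq}
Let $Q=q^j$ divide $N$, where $1\leq j=O(1)$. Suppose that a dual function $F$ with phase $R$ satisfies $|\E_{x\in W}F(x)e(\theta x)|\geq\delta$, where $W$ is a class modulo $Q$ and $\theta\in N^{-1}\Z$.
\begin{enumerate}
\item We have $|\Lambda^{R+\theta P_m}_{X',Y'}(g_0,\dots,g_{m-1})|\geq\delta$ for some $(Q,M,\delta/2)$-admissible pair $(X',Y')$ and some $1$-bounded $g_i$.
\item If $R=0$, then $|\theta-a/(\ell Q^\kappa)|\lesssim1/N$ for some integers $a$ and $1\leq\ell\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $Y$ by residue modulo $Q$. Each part has at least $\lfloor\delta M/Q\rfloor\geq\delta M/(2Q)$ elements, and the correlation is still at least $\delta$ when $y$ is averaged over some part $Y'$. Replace $x$ by $x+P_m(y)$. The new $x$ ranges over one class modulo $Q$, independent of $y\in Y'$; let $X'$ be its set of representatives in $[N]$. This proves (1), with $g_0(x)=f_0(x)e(\theta x)$ and $g_i=f_i$ otherwise. For (2), apply the induction hypothesis to the phase $\theta P_m$ and divide by the leading coefficient of $P_m$.
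\end{proof}

The next proof is the degree lowering argument of \cite{PP1,Pe2}. It matters for us that it works for convex combinations.

\begin{lemma}[Degree lowering]\label{lem:lower}
Let $B=d\kappa^{s-2}$, with $s$ as in Proposition \ref{prop:gowers}, and let $q^B\mid N$. Let $F$ be a convex combination of dual functions with phase $R$. If $|\E_{x\in V}F(x)g(x)|\geq\delta$ for a class $V$ modulo $q$ and a $1$-bounded $g$, then
\[
\bigl|\E_{x\in W}F(x)e(\theta x)\bigr|\gtrsim1
\]
for some class $W$ modulo $q^B$ and some $\theta\in N^{-1}\Z$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $\E_{x\in V}\overline{F(x)}F(x)\geq\delta^2$. Expand the second factor and apply Proposition \ref{prop:gowers} with $f=\overline F$. This gives $\|F\|_{U^s(W)}\gtrsim1$ on a class $W$ modulo $q^d$. In view of \eqref{eq:U2}, it suffices to prove the following claim and apply it $s-2$ times.

\smallskip
\emph{Claim. Let $1\leq k\leq s-2$, and let $Q$ be a bounded positive power of $q$ with $Q^\kappa\mid N$. If $\|F\|_{U^{k+2}(W)}\gtrsim1$ for a class $W$ modulo $Q$, then $\|F\|_{U^{k+1}(W')}\gtrsim1$ for a class $W'$ modulo $Q^\kappa$.}
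\smallskip

Put $G=Q\Z_N$ and $G'=Q^\kappa\Z_N$. The hypothesis says that $\E_{h\in G^k}\|\Delta_hF\|_{U^2(W)}^4\gtrsim1$. By \eqref{eq:U2} there are frequencies $\theta_h\in N^{-1}\Z$, for $h\in G^k$, and a set $\CH\subset G^k$ of density $\gtrsim1$ such that
\begin{equation}\label{eq:corr}
\bigl|\E_{x\in W}\Delta_hF(x)e(\theta_hx)\bigr|\gtrsim1\qquad(h\in\CH).
\end{equation}
Thus $\E_{x\in W}\E_h\sigma_he(\theta_hx)\Delta_hF(x)\gtrsim1$ for some $1$-bounded weights $\sigma_h$ supported on $\CH$.

Write $\Sigma h=h_1+\dots+h_k$. Apart from $F(x+\Sigma h)$, every factor of $\Delta_hF(x)$ is independent of some $h_j$. By convexity we may replace that one factor by a single dual function $\E_ye(R(y))F_y(x+\Sigma h)$. Apply \eqref{eq:box} with parameters $x,y$ and with $\Psi(h)=\sigma_he(\theta_hx)F_y(x+\Sigma h)$. We obtain
\[
\E_{h^0,h^1\in G^k}1_\CH(h^0)\bigl|\E_{x\in W}F_{h^0,h^1}(x)\,e(\psi(h^0,h^1)x)\bigr|\gtrsim1,
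\]
where
\[
F_{h^0,h^1}(x)=\E_{y\in Y}\prod_\omega\CC^{|\omega|}F_y(x+\Sigma h^\omega),\qquad
\psi(h^0,h^1)=\sum_\omega(-1)^{|\omega|}\theta_{h^\omega}.
\]
Each $F_{h^0,h^1}$ is a dual function with phase zero. Hence, for a proportion $\gtrsim1$ of pairs, $h^0\in\CH$ and $\psi(h^0,h^1)$ satisfies the conclusion of Lemma \ref{lem:freq}(2). The elements of $N^{-1}\Z$ satisfying that conclusion occupy $\lesssim1$ cosets of the subgroup $Q^{-\kappa}\Z$. Fix $h^1$ and the coset by the pigeonhole principle. For $\omega\neq0$, the term $\theta_{h^\omega}$ is independent of some coordinate of $h^0$. So, for all $h$ in a subset of $\CH$ of density $\gtrsim1$,
\[
\theta_h\equiv\xi(h):=\xi_1(h)+\dots+\xi_k(h)\pmod{Q^{-\kappa}\Z},
\]
where $\xi_j:G^k\to N^{-1}\Z$ is independent of $h_j$.

For these $h$ we have $e(\theta_hu)=e(\xi(h)u)$ whenever $u\in G'$. Replace $x$ by $x+u$ in \eqref{eq:corr}, average over $u\in G'$, and apply Cauchy--Schwarz. Including the remaining $h$ by positivity, we get
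\begin{align*}
1&\lesssim\E_{h\in G^k}\E_{x\in W}\bigl|\E_{u\in G'}\Delta_hF(x+u)e(\xi(h)u)\bigr|^2\\
&=\E_{x\in W}\E_{u\in G'}\E_{h\in G^k}\Delta_h\Delta_uF(x)\prod_{j=1}^ke(\xi_j(h)u).
\end{align*}
Here every factor except $\Delta_uF(x+\Sigma h)$ is independent of some $h_j$. Replace $h$ by $h+h'$ with $h'\in(G')^k$, and apply \eqref{eq:box} in $h'$, with parameters $x,u,h$. Since $x+\Sigma h$ is uniform on $W$, the right side of \eqref{eq:box} is the average of $\|F\|_{U^{k+1}(W')}^{2^{k+1}}$ over the cosets $W'\subset W$ of $G'$. The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:major}]
Choose $N$ divisible by $q^B$. Apply Lemma \ref{lem:cyclic} with $t=0$, then Lemma \ref{lem:lower}, and then Lemma \ref{lem:freq}(1). We obtain
\[
\bigl|\Lambda^{R+\theta P_m}_{X',Y'}(g_0,\dots,g_{m-1})\bigr|\gtrsim1
\]
for an admissible pair of step $q^B$. Since $D>d$, the coefficient of $y^D$ in $R+\theta P_m$ is still $\alpha$. The induction hypothesis completes the proof.
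\end{proof}

\subsection{Almost periodicity for all functions}

The three lemmas above now hold for every $m\geq1$.

\begin{proof}[Proof of Theorem \ref{thm:ap}]
Increasing $b$ only weakens the theorem. As $M\geq Q\geq(q/\delta)^b$, our standing assumption on $M$ holds when $b$ is large.

\smallskip
\emph{The case $i=m$.} Suppose that the two averages differ by at least $\delta$. Choose $N$ divisible by $q^B$. Since $q\mid t$, Lemma \ref{lem:cyclic} gives a dual function $F$ with phase zero and a $1$-bounded $g$ such that
\[
|\E_{x\in V}F'(x)g(x)|\gg\delta,\qquad F'=\tfrac12(T^{-t}F-F).
\]
Both $T^{-t}F$ and $-F$ are dual functions, so Lemma \ref{lem:lower} applies to $F'$. Taking $b\geq B$, so that $W+t=W$, we find that
\[
1\lesssim\bigl|\E_{x\in W}F'(x)e(\theta x)\bigr|=\tfrac12|e(\theta t)-1|\cdot\bigl|\E_{x\in W}F(x)e(\theta x)\bigr|.
\]
Both factors on the right are at most $1$, so both are $\gtrsim1$. By Lemma \ref{lem:freq}(2), the second forces $|\theta-a/(\ell q^{B\kappa})|\lesssim1/N$ with $\ell\lesssim1$. None of these bounds depends on $b$. For large $b$ we therefore have $\ell q^{B\kappa}\mid Q\mid t$, and so
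\[
1\lesssim|e(\theta t)-1|\lesssim|t|/N\leq\delta^b.
\]
This is impossible when $b$ is large enough.

\smallskip
\emph{The case $i<m$.} We induct on $m$. Let $b_1$ be an exponent that works for $f_m$, let $Q_1$ be the corresponding modulus, and put $\eta=\delta^{b_1+1}$. If $b>b_1$, then $\eta M\geq Q_1$. By the first case, we change both averages by $O(\delta)$ on replacing $f_m$ with
\[
g=\E_{n\in[H]}T^{Q_1n}f_m,\qquad H=\lfloor\delta^{b_1}M^d/Q_1\rfloor.
\]
Split $X$ into parts $X'$ by residue modulo $Q_1$. Split $Y$ into progressions $Y'$ of step $Q_1$, each with between $\lfloor\eta M/Q_1\rfloor$ and $2\lfloor\eta M/Q_1\rfloor$ terms. As $Q_1|X'|\geq M^d/2\geq M^{d_{m-1}}$, every pair $(X',Y')$ is $(Q_1,M,\eta/2)$-admissible for $P_1,\dots,P_{m-1}$.

Fix $y'\in Y'$. For $y\in Y'$, the difference $P_m(y)-P_m(y')$ is a multiple of $Q_1$ of size $O(\eta M^d)=O(\delta Q_1H)$. Hence
\[
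g(x+P_m(y))=g(x+P_m(y'))+O(\delta),
\]
and on $X'\times Y'$ this factor can be absorbed into $f_0$. Let $b'$ be the exponent for $P_1,\dots,P_{m-1}$. If $b$ is large in terms of $b_1$ and $b'$, then $(Q_1\lceil(\eta/2)^{-b'}\rceil!)^{b'}$ divides $Q$ and $\delta^b\leq(\eta/2)^{b'}$. By induction, translating $f_i$ by $t$ changes the average over $X'\times Y'$ by $O(\delta)$. Averaging over the parts finishes the proof.
\end{proof}

\section{Local factors}\label{sec:factors}

Fix $0<\delta\leq1/2$ and an integer $J\geq1$. With $b$ as in Theorem \ref{thm:ap}, define
\[
q_0=1,\qquad q_{k+1}=\bigl(q_k\cdot\lceil\delta^{-b}\rceil!\bigr)^b,\qquad L_k=q_J^{(2d+2)^{J-k}}\quad(0\leq k\leq J).
\]
Then $q_0\mid q_1\mid\dots\mid q_J=L_J\mid\dots\mid L_1\mid L_0$, and $L_J\geq\delta^{-b^2}\geq\delta^{-b-2}$. Also
\begin{equation}\label{eq:size}
\log L_0\leq(2d+2)^J(2b)^J\log\bigl(\lceil\delta^{-b}\rceil!\bigr)\leq e^{O(J)}\delta^{-O(1)}.
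\end{equation}

\begin{definition}[Local factors]
Let $\CB_k$ be the partition of $\Z$ whose atoms are the intersections of the intervals $(jL_k,(j+1)L_k]$, $j\in\Z$, with the residue classes modulo $q_k$. Let $\Pi_kf(x)$ be the mean of $f$ on the atom containing $x$.
\end{definition}

Thus $\CB_{k+1}$ refines $\CB_k$. For $k<J$, put $M_k=L_{k+1}^2$ and $Y_k=q_k\Z\cap[M_k]$. Since $L_k=M_k^{d+1}$, the pair $(X,Y_k)$ is $(q_k,M_k,\delta)$-admissible for every atom $X$ of $\CB_k$. If $y\in Y_k$, then $P_i(y)$ has size $O(M_k^d)=O(\delta L_k)$, and it is divisible by $q_k$ because $P_i(0)=0$. Consequently
\begin{equation}\label{eq:stay}
\#\{x\in X: x+P_i(y)\notin X\text{ for some }i\}\ll\delta|X|\qquad(y\in Y_k).
\end{equation}
We abbreviate $\Lambda_{X,Y}(f,\dots,f)$ to $\Lambda_{X,Y}(f)$.

\begin{lemma}[Counting lemma]\label{lem:count}
If $f:\Z\to[0,1]$, $0\leq k<J$, and $X$ is an atom of $\CB_k$, then
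\[
\Lambda_{X,Y_k}(f)=\Lambda_{X,Y_k}(\Pi_{k+1}f)+O(\delta).
\]
\end{lemma}

\begin{proof}
By telescoping, it suffices to show that $\Lambda_{X,Y_k}(f_0,\dots,f_m)\ll\delta$ when the functions are $1$-bounded and some $f_i$ equals $f-\Pi_{k+1}f$. Let $t$ range over the positive multiples of $q_{k+1}$ up to $\lceil1/\delta\rceil L_{k+1}$. Note that $t\leq\delta^{-2}L_{k+1}\leq\delta^bM_k$.

Translating $f_i$ by $t$ changes the average by $O(\delta)$. For $i\geq1$ this is Theorem \ref{thm:ap}. For $i=0$, substitute $x-t$ for $x$: this alters a proportion $O(\delta)$ of $X$ and translates the other functions by $-t$, so the theorem applies again.

We may therefore replace $f_i$ by $\E_tT^tf_i$. This function is at most $2\delta$ in absolute value. Indeed, $f_i$ sums to zero on each atom of $\CB_{k+1}$, and the points $x+t$ form a union of complete atoms and at most two partial ones.
\end{proof}

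\section{The polylogarithmic density bound}\label{sec:density}

We look for a level at which the largest density of $A$ on an atom has almost stopped growing.

\begin{proof}[Proof of Theorem \ref{thm:density}]
Let $\alpha=|A|/N>0$ and $\gamma=1/(2m+2)$. Use the factors of Section \ref{sec:factors} with
\[
\delta=c_1(\alpha/2)^{m+1},\qquad J=\lceil\gamma^{-1}\log(2/\alpha)\rceil,
\]
where $c_1>0$ is a small constant. We show that $A$ contains a progression \eqref{eq:prog} if $N\geq L_0$. This suffices, since \eqref{eq:size} gives $\log L_0\leq(2/\alpha)^{O(1)}$.

The numbers $\alpha_k=\max_x\Pi_k1_A(x)$ are nondecreasing and at most $1$. The atoms of $\CB_0$ that meet $[N]$ have total size at most $2N$, so $\alpha_0\geq\alpha/2$. As $(1-\gamma)^J<\alpha/2$, some $k<J$ satisfies $\alpha_k\geq(1-\gamma)\alpha_{k+1}$.

Let $X$ be an atom of $\CB_k$ on which $A$ has density $\alpha_k$. The function $g=\alpha_{k+1}^{-1}\Pi_{k+1}1_A$ takes values in $[0,1]$ and has mean at least $1-\gamma$ on $X$. Since $\prod_ia_i\geq1-\sum_i(1-a_i)$ for $a_i\in[0,1]$, it follows from \eqref{eq:stay} that
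\[
\Lambda_{X,Y_k}(g)\geq1-(m+1)\gamma-O(\delta)=\tfrac12-O(\delta).
\]
Lemma \ref{lem:count} now gives
\[
\Lambda_{X,Y_k}(1_A)=\alpha_{k+1}^{m+1}\Lambda_{X,Y_k}(g)+O(\delta)\geq\tfrac12(\alpha/2)^{m+1}-O(\delta),
\]
which is positive when $c_1$ is small. All elements of $Y_k$ are positive, so $A$ contains a progression \eqref{eq:prog}.
\end{proof}

\section{Popular differences}\label{sec:popular}

This time we look for a level at which the energy has almost stopped growing.

\begin{proof}[Proof of Theorem \ref{thm:popular}]
Use the factors of Section \ref{sec:factors} with $\delta=c_2\eps$ and $J=\lceil\delta^{-2}\rceil$, where $c_2>0$ is a small constant. By \eqref{eq:size}, we have $N\geq L_0/\delta$ if $C$ is large. Let $I=[N']$, where $N'$ is the least multiple of $L_0$ with $N'\geq N$. Then $N\leq|I|\leq(1+\delta)N$, and $I$ is a union of atoms of each $\CB_k$. The functions $g_k=\Pi_k1_A$ are supported on $I$ and have mean at least $\alpha/(1+\delta)$ there.

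By Pythagoras' theorem,
\[
\sum_{k=0}^{J-1}\E_{x\in I}|g_{k+1}(x)-g_k(x)|^2=\E_{x\in I}\bigl(g_J(x)^2-g_0(x)^2\bigr)\leq1.
\]
So $\E_{x\in I}|g_{k+1}(x)-g_k(x)|\leq\delta$ for some $k<J$. Averaging Lemma \ref{lem:count} over the atoms of $\CB_k$ in $I$, and then using this bound in each argument, we find that
\[
\Lambda_{I,Y_k}(1_A)=\Lambda_{I,Y_k}(g_{k+1})+O(\delta)=\Lambda_{I,Y_k}(g_k)+O(\delta).
\]
The function $g_k$ is constant on the atoms of $\CB_k$. By \eqref{eq:stay} and Jensen's inequality,
\[
\Lambda_{I,Y_k}(g_k)=\E_{x\in I}g_k(x)^{m+1}+O(\delta)\geq\alpha^{m+1}-O(\delta).
\]
Hence $\Lambda_{I,Y_k}(1_A)\geq\alpha^{m+1}-\eps$ when $c_2$ is small. Since $|I|\geq N$, some $y\in Y_k$ has the required property.
\end{proof}

\end{document}
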